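\documentclass[onecolumn,amsmath,amsfonts,amssymb,aps]{revtex4}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Breathers at almost every gap frequency in lattices with
strain-hardening and strain-softening interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Charalampidis, Xing, Chong and Kevrekidis found breathers in a chain of
alternating hardening and softening contacts, using numerical continuation and
a formal Nonlinear Schr\"odinger (NLS) reduction at the band edges. We prove
that the Hamiltonian chain has exact, exponentially localized breathers at
almost every nonresonant frequency of the gap. For the parameters of that work,
this is the entire gap up to a set of measure zero. The theorem holds in all
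finite gaps of every periodic Fermi-Pasta-Ulam-Tsingou chain whose forces are
monotone, bounded in tension and of positive linear stiffness. It requires no
small parameter and no sign condition on the nonlinearity, and it comes with an
explicit energy bound. For power-law contacts we also bound the frequency of all
breathers, which shows that purely hardening chains have none above the phonon
spectrum. Finally, we justify the acoustic and optical NLS profiles, with an
error estimate, at every frequency close to a nonresonant focusing band edge.
\end{abstract}

\maketitle

\section{Introduction}

Discreteness and nonlinearity together allow a lattice to trap energy in
time-periodic, spatially localized vibrations known as breathers~\cite{FG}. In a
Fermi-Pasta-Ulam-Tsingou (FPUT) chain with periodically varying masses or
springs, the natural place to look for them is a gap between two phonon bands.
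Gap breathers have been observed in precompressed granular
dimers~\cite{Boechler}, and have been followed numerically deep into the gaps of
such chains~\cite{Theocharis,multigap}.

Granular contacts obey a power law with exponent larger than one, and so harden
under strain. Exponents smaller than one describe softening contacts. Lee
{\it et al.}~\cite{Lee} introduced a ``stiffness dimer'' in which the two types
alternate. They computed its damped-driven periodic orbits and related them to
Hamiltonian breathers. For the latter they derived an NLS equation, which is
focusing at both edges of the gap for their parameters. That derivation is
formal and applies only near the edges. It leaves open whether exact breathers
exist, and how much of the gap they occupy.

The existence theorems known to us do not answer this question. Continuation
from uncoupled oscillators~\cite{MA} requires an extreme mass
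ratio~\cite{LSM} or weak coupling, and this remains so in recent work on dimer
and honeycomb lattices~\cite{HLW,Hofstrand}. Center manifold reduction treats
monomers~\cite{James} and mass dimers of arbitrary mass ratio~\cite{JN}, but at
small amplitude. Computer-assisted proofs reach large amplitudes at individual
parameter values~\cite{AK}. Variational methods give breathers above the
spectrum for hard potentials~\cite{AKK}, and finite-energy periodic motions for
superquadratic potentials~\cite{AGT,PankovBook}. The closest result in scope is
Pankov's construction of solitons throughout the gaps of the discrete NLS
equation~\cite{Pankov}, where the nonlinearity is superquadratic and has one sign.
In the stiffness dimer the anharmonic part of each potential changes sign, the
two contacts shift the frequency in opposite directions, and the potentials grow
only linearly once contact is lost.

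Here we show that none of these restrictions is needed if a null set of
frequencies is discarded. Our main result, Theorem~\ref{thm:main}, gives a
breather at almost every nonresonant gap frequency of any periodic chain whose
forces are monotone and bounded in tension. The proof works on a long ring.
There, a domain wall can be swept once around at a cost independent of the
length, as in the Landau--Peierls argument against order in one dimension. We
use this to show that local linking~\cite{BN,Perera} produces a critical level
that stays bounded as the ring grows, although we do not know its sign. This
level is piecewise monotone in the frequency. The monotonicity trick of Struwe
and Jeanjean~\cite{Struwe,Jeanjean} then bounds the kinetic energy, which forces
localization. Local linking, the monotonicity trick and periodic
approximation~\cite{Pankov} are established tools. To our knowledge, their
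combination with a length-independent barrier bound is new.

Section~\ref{sec:setup} describes the class of chains and their linear spectrum.
The main theorem is derived in Sec.~\ref{sec:gap}, together with its
consequences for power-law contacts. Section~\ref{sec:NLS} makes the NLS
approximation rigorous, and Sec.~\ref{sec:end} discusses what remains open. Some
technical steps are carried out in the two appendices.

\section{Theoretical Setup}\label{sec:setup}

\subsection{The model}

We study the infinite Hamiltonian chain
\begin{equation}
m_n\ddot u_n=F_n(y_n)-F_{n+1}(y_{n+1}),\qquad y_n=u_{n-1}-u_n,\qquad n\in\mathbb Z,
\label{eq:model}
\end{equation}
under the following standing hypothesis.
\begin{itemize}
\item[(H)] The masses $m_n>0$ and forces $F_n$ are periodic in $n$ with period
$L$. Each $F_n:\mathbb R\to\mathbb R$ is continuous and nondecreasing, with
$F_n\ge-1$ and $F_n(0)=0$. The derivative $\kappa_n=F_n'(0)$ exists and is
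positive.
\end{itemize}
Any other lower bound on the forces can be scaled to $-1$. We write
$V_n(y)=\int_0^yF_n\ge0$ and $m_*=\min m_n$. Hypothesis (H) covers periodic Toda
chains, and all periodic power-law chains under a unit static load,
\begin{equation}
F_n(y)=[1+y/d_n]_+^{p_n}-1,\qquad d_n>0,\quad p_n>0,
\label{eq:power}
\end{equation}
where $[x]_+=\max(x,0)$. The stiffness dimer of Ref.~\cite{Lee} has $m_n=d_n=1$
and $p_n=p+(-1)^n\delta$ with $0<\delta<p$, so that $p_1<p_2$. The values used
there are $p=1$ and $\delta=0.3$.

A \emph{breather of period $2\pi/\omega$} is a classical solution of
Eq.~\eqref{eq:model} with that period, not constant in time, such that
$|\dot u_n(t)|+|y_n(t)|\le Ce^{-\sigma|n|}$ for some $C,\sigma>0$. The
displacement may have different limits as $n\to\pm\infty$, which allows for the
kink background described in Ref.~\cite{Lee}. Minimality of the period is
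discussed in Sec.~\ref{sec:power}.

\subsection{Linear Analysis}

Small vibrations obey $\ddot u=-\mathcal Lu$, where
\[
(\mathcal Lu)_n=m_n^{-1}\left[\kappa_n(u_n-u_{n-1})+\kappa_{n+1}(u_n-u_{n+1})\right]
\]
is self-adjoint on $\ell^2$ with weights $m_n$. By Bloch theory, its spectrum
$\Sigma$ consists of $L$ closed bands, the lowest of which starts at $0$. Let
$\omega_{\max}^2=\max\Sigma$. The eigenvalues of $\mathcal L$ on $N$-periodic
sequences, with $N$ a multiple of $L$, lie in $\Sigma$ and become dense in it as
$N\to\infty$. The nonresonant gap frequencies form the set
\begin{equation}
\mathcal G=\{\omega\in(0,\omega_{\max}):\ k^2\omega^2\notin\Sigma\ \text{ for } k=1,2,\dots\}.
\end{equation}
It is a finite union of open intervals and is bounded away from zero.

For the stiffness dimer, $\mu\in\Sigma$ exactly when $0\le\mathcal D(\mu)\le4$,
where
\begin{equation}
\mathcal D(\mu)=(\mu/p_1-2)(\mu/p_2-2).
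\label{eq:disp}
\end{equation}
Thus $\Sigma=[0,2p_1]\cup[2p_2,2p_1+2p_2]$. If $\delta\le p/2$, then
$8p_1\ge2p_1+2p_2$, and $\mathcal G$ is the whole gap $(\sqrt{2p_1},\sqrt{2p_2})$.

\subsection{Removal of the static strain}

Since $0\in\Sigma$, the time average of a solution has to be treated
separately, as is usual in the presence of acoustic phonons~\cite{Aubry,James}.
Put $\tau=\omega t$ and $\lambda=\omega^2$. A prime on a function of $\tau$
denotes its derivative, and $\av{\cdot}$ is the mean over a period. Let $X$ be the
space of even, $2\pi$-periodic $H^1$ functions of zero mean, with
$\|h\|^2=\av{h'^2}$. The Cauchy--Schwarz inequality for the cosine series gives
\[
\|h\|_\infty\le\ell\|h\|,\qquad \ell=\pi/\sqrt3,
\]
and the embedding of $X$ in the continuous functions is compact. Let $D$ be the
inverse of $-\partial_\tau^2$ on even functions of zero mean, so that
$(D\phi,h)_X=\av{\phi h}$. The two lemmas of this subsection are proved in
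Appendix~\ref{app:A}.

\begin{lemma}\label{lem:static}
For $z\in X$ there is a unique number $s_n(z)$ such that
$\Phi_n(z)=F_n(z+s_n(z))$ has zero mean, and $|s_n(z)|\le\|z\|_\infty$. In the
supremum norm, $\Phi_n$ is continuous and $\Phi_n(z)=\kappa_nz+o(\|z\|_\infty)$.
The functional $W_n(z)=\av{V_n(z+s_n(z))}$ is $C^1$ on $X$, with
\begin{equation}
W_n'(z)h=\av{\Phi_n(z)h},\qquad |W_n'(z)h|\le\|h\|_\infty,\qquad 0\le W_n(z)\le\ell\|z\|.
\label{eq:Lip}
\end{equation}
\end{lemma}

We look for sequences $x_n\in X$ that satisfy
\begin{equation}
\lambda m_nx_n=D\left[\Phi_{n+1}(z_{n+1})-\Phi_n(z_n)\right],\qquad z_n=x_{n-1}-x_n.
\label{eq:red}
\end{equation}
Given such a sequence, choose constants with $\bar u_{n-1}-\bar u_n=s_n(z_n)$.
Then $u_n(t)=\bar u_n+x_n(\omega t)$ is a $C^2$ solution of Eq.~\eqref{eq:model}.
The linearization of Eq.~\eqref{eq:red} is $\lambda x=Tx$ with $T=D\mathcal L$.
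This operator is self-adjoint for the norm
\begin{equation}
|x|^2=\sum_nm_n\|x_n\|^2=:2K(x),
\label{eq:norm}
\end{equation}
and its spectrum is $\bigcup_{k\ge1}k^{-2}\Sigma$.

We now fix a compact interval $\Lambda=[\lambda_0,\lambda_1]$ with
$\sqrt\lambda\in\mathcal G$ for all $\lambda\in\Lambda$. Let $\alpha>0$ be its
distance from the spectrum of $T$. Equation~\eqref{eq:Lip} gives
$\|D\Phi_n(z)\|\le\ell$. Hence every solution of Eq.~\eqref{eq:red} with
$\lambda\in\Lambda$ obeys
\begin{equation}
\|x_n\|\le R:=2\ell/(\lambda_0m_*)\qquad\text{for all }n.
\label{eq:R}
\end{equation}

\begin{lemma}\label{lem:decay}
There are $r,\sigma>0$ such that, for $\lambda\in\Lambda$, every nonzero solution
of Eq.~\eqref{eq:red} has $\sup_n\|x_n\|>r$. If moreover $\|x_n\|\to0$ as
$|n|\to\infty$, then $\|x_n\|=O(e^{-\sigma|n|})$.
\end{lemma}

In the latter case Lemma~\ref{lem:static} shows that $y_n$ and $x_n''$, and hence
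$x_n'$, decay exponentially in the supremum norm. A nonzero decaying solution of
Eq.~\eqref{eq:red} therefore gives a breather that is even in time, with mean
kinetic energy $\lambda K(x)$. Every even breather arises in this way. Indeed, for
any breather the mean force $\av{F_n(y_n)}$ is independent of $n$ by
Eq.~\eqref{eq:model} and tends to zero, so it vanishes.

\section{Time-periodic solutions across the frequency gap}\label{sec:gap}

\subsection{The action on a ring}

Let $N$ be a large multiple of $L$, and let $\mathcal H_N$ be the Hilbert space of
$N$-periodic sequences in $X$. On it, the sum in Eq.~\eqref{eq:norm} runs over one
period. The $N$-periodic solutions of Eq.~\eqref{eq:red} are the critical points
of the $C^1$ functional
\begin{equation}
I_\lambda(x)=\lambda K(x)-W(x),\qquad W(x)=\sum_{n=1}^NW_n(x_{n-1}-x_n).
\end{equation}
By Lemma~\ref{lem:static} and the compact embedding, $W$ is weakly continuous and
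$\nabla W$ maps weakly convergent sequences to strongly convergent ones. Since
$\nabla I_\lambda=\lambda x-\nabla W$, every bounded sequence with
$\nabla I_\lambda\to0$ has a convergent subsequence. Also, $W$ grows at most
linearly, so $I_\lambda$ has a global minimizer $g$. It satisfies
$\|g_n\|\le R$ by Eq.~\eqref{eq:R}.

Split $\mathcal H_N=E^-\oplus E^+$, with orthogonal projections $P^\mp$, where
$E^-$ corresponds to the eigenvalues of $T$ above $\Lambda$ and $E^+$ to those
below. For large $N$ we have $1\le\dim E^-<\infty$, because
$\lambda_1<\omega_{\max}^2$. Lemma~\ref{lem:static} gives
$I_\lambda(x)=\frac12((\lambda-T)x,x)+o(|x|^2)$. There is thus a $\rho>0$ such
that, for all $\lambda\in\Lambda$,
\begin{equation}
\pm I_\lambda(x)\ge\tfrac14\alpha|x|^2\qquad\text{for }x\in E^\pm,\ |x|\le\rho.
\label{eq:link}
\end{equation}
We write $\mathbb D$ for the closed ball of radius $\rho$ in $E^-$, and
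$\mathbb S$ for its boundary sphere.

\subsection{A barrier bound independent of the length}

The key estimate is that the whole space can be contracted to a point while
raising the action by no more than
\begin{equation}
B=12\ell R=8\pi^2/(\lambda_0m_*),
\end{equation}
a constant that does not depend on $N$. It plays the role of a bound on the
``boundary depth'' in symplectic topology~\cite{Usher}.

\begin{lemma}\label{lem:sweep}
For each $\lambda\in\Lambda$ there is a continuous map
$\eta:\mathcal H_N\times[0,1]\to\mathcal H_N$ with $\eta(x,0)=x$, $\eta(x,1)=g$ and
$I_\lambda(\eta(x,s))\le I_\lambda(x)+B$ for all $x$ and $s$.
\end{lemma}

\emph{Proof.} First move each $x_n$ with $\|x_n\|>R$ along the straight segment to
$Rx_n/\|x_n\|$, and leave the other sites fixed. This motion depends continuously
on $x$. At a moving site, the derivative of $I_\lambda$ in the outward radial
direction is at least $\lambda m_nR-2\ell\ge0$, by Eq.~\eqref{eq:Lip}. So the action
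does not increase, and it remains to treat sequences with all $\|x_n\|\le R$.

For $s\in[0,N]$ and $1\le n\le N$, put $\theta_n=\min\{1,[s-n+1]_+\}$ and define
two complementary configurations on the ring,
\[
v_n=(1-\theta_n)x_n+\theta_ng_n,\qquad \tilde v_n=\theta_nx_n+(1-\theta_n)g_n .
\]
As $s$ increases, $v$ moves from $x$ to $g$, one site at a time. By convexity,
$K(v)+K(\tilde v)\le K(x)+K(g)$. If $s\in[j-1,j]$, every bond other than $1$, $j$
and $j+1$ (mod $N$) has $\theta=0$ at both ends or $\theta=1$ at both ends. Such a
bond contributes equally to $W(v)+W(\tilde v)$ and to $W(x)+W(g)$. Each of the
remaining bonds contributes at least $0$ to the first sum and at most $4\ell R$ to
the second. Therefore
\[
I_\lambda(v)+I_\lambda(\tilde v)\le I_\lambda(x)+I_\lambda(g)+12\ell R .
\]
Since $I_\lambda(\tilde v)\ge I_\lambda(g)$, we get
$I_\lambda(v)\le I_\lambda(x)+B$. Performing the two motions in succession gives
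$\eta$. \hfill$\square$

\subsection{Two minimax levels}

By Eq.~\eqref{eq:link}, the sphere $\mathbb S$ lies in the open set
$O_\lambda=\{I_\lambda<0\}$. We say that $\lambda$ has \emph{type $+$} if the
inclusion $\mathbb S\to O_\lambda$ is homotopic in $O_\lambda$ to a constant map, and
\emph{type $-$} otherwise. The type may depend on $N$. To each $\lambda$ we attach
a class $\Gamma_\lambda$ of continuous maps.
\begin{itemize}
\item For type $-$, it consists of the maps $h:\mathbb S\to O_\lambda$ that are
homotopic in $O_\lambda$ to the inclusion.
\item For type $+$, it consists of the maps $h:\mathbb D\times[0,1]\to\mathcal H_N$
with $h(\xi,0)=\xi$ and $h(Z)\subset O_\lambda$, where
$Z=(\mathbb S\times[0,1])\cup(\mathbb D\times\{1\})$.
\end{itemize}
We claim that in both cases
\begin{equation}
c_N(\lambda)=\inf_{h\in\Gamma_\lambda}\max I_\lambda\circ h
\qquad\text{satisfies}\qquad 0<\pm c_N(\lambda)\le B\quad\text{for type }\pm .
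\label{eq:level}
\end{equation}

Consider type $-$. The inclusion belongs to $\Gamma_\lambda$, so
$c_N\le-\alpha\rho^2/4$. If some $h\in\Gamma_\lambda$ had $\max I_\lambda\circ h<-B$,
then $\eta(h,s)$ would contract $h$ to a point inside $O_\lambda$. This contradicts
the type, so $c_N\ge-B$.

Consider type $+$. The inclusion extends to a map $h_1:\mathbb D\to O_\lambda$.
Define $h$ on the boundary of $\mathbb D\times[0,1]$ by $h(\xi,1)=h_1(\xi)$ on the
top and $h(\xi,t)=\xi$ on the bottom and the side. Then $I_\lambda\circ h\le0$ on
this boundary. The cylinder is a cone over its boundary, so $\eta(h,s)$ extends
$h$ to the interior with $I_\lambda\circ h\le B$. Thus $\Gamma_\lambda$ is nonempty
and $c_N\le B$.

For the lower bound, take any $h\in\Gamma_\lambda$ and define a continuous map
$\Psi:\mathbb D\times[-1,1]\to E^-\times\mathbb R$ by
\[
\Psi(\xi,t)=(\xi,t)\quad(t\le0),\qquad
\Psi(\xi,t)=\left(P^-h(\xi,t),\,|P^+h(\xi,t)|\right)\quad(t\ge0).
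\]
On the boundary of its domain, $\Psi$ avoids the segment
$\{0\}\times[-\frac12,\rho]$. This is clear for $t\le0$. On $Z$, a value in the
segment would mean $h\in E^+$ and $|h|\le\rho$. Then $I_\lambda(h)\ge0$ by
Eq.~\eqref{eq:link}, contrary to $h(Z)\subset O_\lambda$. The Brouwer degree of
$\Psi$ is therefore constant along the segment. It equals one at $(0,-\frac12)$,
which has a single preimage, near which $\Psi$ is the identity. Hence $\Psi$ takes
the value $(0,\rho)$. This means that $h$ meets the sphere of radius $\rho$ in
$E^+$, so $c_N\ge\alpha\rho^2/4$. Equation~\eqref{eq:level} is proved.

We next vary the frequency. If $\lambda<\mu$, then
$I_\mu-I_\lambda=(\mu-\lambda)K\ge0$, and so $O_\mu\subset O_\lambda$. If $\mu$ has
type $+$, then so does $\lambda$. Thus $\Lambda$ is the union of a left interval of
type $+$ and a right interval of type $-$, one of which may be empty. Within each
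interval $\Gamma_\mu\subset\Gamma_\lambda$, so $c_N$ is nondecreasing there. By
Lebesgue's theorem on monotone functions, the derivative $c_N'\ge0$ exists almost
everywhere, and Eq.~\eqref{eq:level} gives
\begin{equation}
\int_\Lambda c_N'(\lambda)\,d\lambda\le2B .
\label{eq:var}
\end{equation}

\subsection{A bound on the kinetic energy}

We use the quantitative deformation lemma (Ref.~\cite{Willem}, Lemma 2.3) in the
following form. Let $I$ be $C^1$ on a Hilbert space, let $S$ be a subset, and let
$c\in\mathbb R$ and $\epsilon,\beta>0$. Suppose that $|\nabla I|\ge8\epsilon/\beta$ at
all points within distance $2\beta$ of $S$ where $|I-c|\le2\epsilon$. Then there is
a homotopy $\zeta_t$, $0\le t\le1$, starting at the identity, along which $I$ does
not increase. It fixes all points with $|I-c|>2\epsilon$, and $\zeta_1$ maps
$S\cap\{I\le c+\epsilon\}$ into $\{I\le c-\epsilon\}$.

\begin{lemma}\label{lem:mono}
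Let $\lambda$ be interior to one of the two intervals, and suppose that
$c_N'(\lambda)$ exists and is finite. Then $I_\lambda$ has a critical point $x\ne0$
with $K(x)\le c_N'(\lambda)$.
\end{lemma}

\emph{Proof.} Write $c=c_N(\lambda)$ and $M=\sqrt{2c_N'(\lambda)}$. Since $c\ne0$, it
suffices to find a critical point at level $c$ with $|x|\le M$. Suppose there is
none. By compactness, there is a $\beta>0$ such that $|\nabla I_\lambda|\ge\beta$
whenever $|I_\lambda-c|\le\beta$ and $|x|\le M+3\beta$. Apply the deformation lemma
with $S=\{|x|\le M+\beta\}$ and $0<\epsilon<\min\{\beta^2/8,\beta/2,|c|/2\}$.

Composition with $\zeta_1$ preserves $\Gamma_\lambda$. For type $-$, this is because
the homotopy preserves $O_\lambda$. For type $+$, it is because the homotopy fixes
$\{I_\lambda\le0\}$.

For small $t>0$, choose $h\in\Gamma_{\lambda+t}\subset\Gamma_\lambda$ with
$\max I_{\lambda+t}\circ h\le c_N(\lambda+t)+t^2$. At any point $x$ of its image with
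$I_\lambda(x)\ge c$, we have $I_\lambda(x)\le c_N(\lambda+t)+t^2$ and
\[
K(x)=\frac{I_{\lambda+t}(x)-I_\lambda(x)}{t}\le\frac{c_N(\lambda+t)-c_N(\lambda)}{t}+t .
\]
If $t$ is small enough, all these points lie in $S\cap\{I_\lambda\le c+\epsilon\}$, and
$\zeta_1$ moves them below the level $c$. The other points of the image stay below
$c$. The domain of $h$ is compact, so $\max I_\lambda\circ\zeta_1\circ h<c$. This
contradicts the definition of $c$. \hfill$\square$

\subsection{The infinite chain}

Let $K_{\min}(\lambda)\in[0,\infty]$ be the infimum of $K$ over the nonzero solutions
of Eq.~\eqref{eq:red} on $\mathbb Z$, with $\inf\emptyset=\infty$. Consider nonzero
solutions $x^j$ at parameters $\lambda^j\to\lambda$ in $\Lambda$. Assume either that
they are square summable, or that they belong to $\mathcal H_{N_j}$ with
$N_j\to\infty$, in which case $K$ is computed over one period. We claim that
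\begin{equation}
K_{\min}(\lambda)\le\liminf_jK(x^j).
\label{eq:lsc}
\end{equation}

To see this, pass to a subsequence that realizes the lower limit. By
Lemma~\ref{lem:decay}, we can translate each $x^j$ by a multiple of $L$ so that
$\max_{1\le n\le L}\|x^j_n\|>r$. By Eq.~\eqref{eq:R} and a diagonal argument, along a
further subsequence each $x_n^j$ converges weakly in $X$, and uniformly, to some
$x_n$. The right side of Eq.~\eqref{eq:red} then converges in $X$, and hence so does
$x_n^j$. The limit $x$ is therefore a nonzero solution. Every finite partial sum of
$K(x)$ is at most $\lim K(x^j)$, which proves Eq.~\eqref{eq:lsc}.

The square-summable case shows that $K_{\min}$ is lower semicontinuous, and hence
measurable. The periodic case, together with Lemma~\ref{lem:mono}, gives
$K_{\min}\le\liminf_Nc_N'$ almost everywhere. Fatou's lemma and Eq.~\eqref{eq:var}
now yield
\[
\int_\Lambda K_{\min}(\lambda)\,d\lambda\le2B=\frac{16\pi^2}{\lambda_0m_*}.
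\]
In particular, $K_{\min}$ is finite almost everywhere. We put
$\mathcal E(\omega)=\omega^2K_{\min}(\omega^2)$, use $d\lambda=2\omega\,d\omega$, and let
$\sqrt\Lambda$ exhaust a component of $\mathcal G$. This proves our main result.

\begin{theorem}\label{thm:main}
Assume (H). For almost every $\omega\in\mathcal G$, the chain~\eqref{eq:model} has
an exponentially localized breather of period $2\pi/\omega$ that is even in time.
Let $\mathcal E(\omega)$ be the infimum of the mean kinetic energies of such
breathers. Then, on each component $(\omega_a,\omega_b)$ of $\mathcal G$,
\begin{equation}
\int_{\omega_a}^{\omega_b}\mathcal E(\omega)\,\frac{d\omega}{\omega}\le\frac{8\pi^2}{m_*\omega_a^2}.
\end{equation}
\end{theorem}

The breathers are allowed to lose contact, since the forces need not be
differentiable away from zero strain. The theorem also applies when neither edge
of the gap is focusing, a case in which the NLS reduction predicts no bright
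breather.

\subsection{Power-law contacts}\label{sec:power}

A solution of period $2\pi/\omega$ could have a fundamental frequency $k\omega$ with
$k\ge2$. For the forces~\eqref{eq:power} we can control this possibility by
bounding the frequency of all breathers. Let $\hat\omega$ be the largest phonon
frequency of the linear chain with masses $m_n$ and stiffnesses
$\hat\kappa_n=\max(p_n,1)/d_n$.

Take any breather of period $2\pi/\omega$, not necessarily even, and regard it as a
function of $\tau$. The forces $f_n=F_n(y_n)$ have zero mean. Let $\psi_n$ be their
primitives of zero mean, so that $\lambda m_nu_n'=\psi_n-\psi_{n+1}$. Multiplying
Eq.~\eqref{eq:model} by $u_n$, averaging and summing gives
$\sum\av{f_ny_n}=\lambda\sum m_n\av{u_n'^2}>0$. Consequently,
\begin{equation}
\lambda\sum_n\av{f_ny_n}=\sum_n\frac{\av{(\psi_n-\psi_{n+1})^2}}{m_n}
\le\hat\omega^2\sum_n\frac{\av{\psi_n^2}}{\hat\kappa_n}.
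\label{eq:virial}
\end{equation}
The inequality holds because the operator
$v\mapsto\sqrt{\hat\kappa_n}\,(v_{n-1}/\sqrt{m_{n-1}}-v_n/\sqrt{m_n})$ on $\ell^2$ has
norm $\hat\omega$, and so does its adjoint.

We claim that each bond satisfies
\begin{equation}
\av{\psi_n^2}\le\hat\kappa_n\av{f_ny_n}.
\label{eq:bond}
\end{equation}
We drop the index $n$ and scale $d_n$ to one. If the exponent is $p\le1$, then
$|f|\le|y|$ and $fy\ge0$. Wirtinger's inequality gives
$\av{\psi^2}\le\av{f^2}\le\av{fy}$.

If $p>1$, put $q=1/p$ and $\theta=(1-q)/2$. We have $y=(1+f)^q-1$ where $f>-1$, and
$y\le-1$ where $f=-1$. Jensen's and Bernoulli's inequalities then give
\[
pfy\ge pf\left[(1+f)^q-1\right]=f^2\int_0^1(1+tf)^{q-1}dt
\ge f^2(1+f/2)^{q-1}\ge\frac{f^2}{1+\theta f}.
\]
Now use the new time $s=\tau+\theta\psi(\tau)$. This is a diffeomorphism of the
circle, because $ds/d\tau=1+\theta f\ge\frac12$. Since $\oint\psi^k\,d\psi=0$, the
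change of time preserves the integrals of $\psi$ and $\psi^2$. Wirtinger's
inequality in the variable $s$ therefore gives
\[
\oint\psi^2\,d\tau=\oint\psi^2\,ds\le\oint\Big(\frac{d\psi}{ds}\Big)^2ds
=\oint\frac{f^2}{1+\theta f}\,d\tau .
\]
This proves Eq.~\eqref{eq:bond}. Inserting it in Eq.~\eqref{eq:virial}, we find
$\lambda\le\hat\omega^2$.

\begin{theorem}\label{thm:top}
For the forces~\eqref{eq:power}, every breather of period $2\pi/\omega$ has
$\omega\le\hat\omega$. In particular, if all $p_n\ge1$, there is no breather of any
amplitude with $\omega>\omega_{\max}$.
\end{theorem}

Nonexistence was known for Hertzian chains without precompression~\cite{JKC}, and
for precompressed monomers at small amplitude near the band edge~\cite{James}. For
every precompressed periodic Hertzian chain, Theorems~\ref{thm:main}
and~\ref{thm:top} together settle existence for almost every nonresonant period.
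Breathers exist in the finite gaps, and they do not exist above the spectrum.

For the stiffness dimer with $p=1$ we have $\hat\omega^2=4+2\delta$, while
$4\omega^2>8-8\delta$ in the gap. If $\delta\le2/5$, it follows that
$2\omega>\hat\omega$, which excludes every fundamental frequency $k\omega$ with
$k\ge2$.

\begin{corollary}
Let $p=1$ and $0<\delta\le1/2$. The stiffness dimer has a breather of period
$2\pi/\omega$ for almost every $\omega$ in the gap
$(\sqrt{2-2\delta},\sqrt{2+2\delta})$. If $\delta\le2/5$, and in particular for the
value $\delta=0.3$ of Ref.~\cite{Lee}, this period is minimal.
\end{corollary}

\section{NLS approximation of the breathers near the band edges}\label{sec:NLS}

Near a nonresonant focusing edge of the stiffness dimer, no frequencies need to be
discarded and the profile can be identified. The approach in this section is
standard. We use the forces as unknowns, following Refs.~\cite{James,JN}, and
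perturb from a continuum soliton, in the spirit of Ref.~\cite{FP}.

Let $(a,b)=(p_1,p_2)$ for the acoustic edge and $(a,b)=(p_2,p_1)$ for the optical
edge, so that the edge is at $\lambda=2a$. Label the bonds so that the even ones
have exponent $a$. We assume that
\begin{equation}
2ak^2\notin\Sigma\qquad\text{for all }k\ge2,
\label{eq:nonres}
\end{equation}
which implies $b\ne3a$. For $\lambda$ in the gap and close to $2a$, put
\[
\varepsilon^2=-\mathcal D(\lambda),\qquad\beta=\lambda/b-2 .
\]
Then $\beta$ stays away from zero, and $\lambda/a-2=-\varepsilon^2/\beta$.

For small forces, the strain is $y_n=G_n(f_n)$, where
\[
G_n(f)=(1+f)^{1/p_n}-1=\frac f{p_n}+G_n^{(2)}f^2+G_n^{(3)}f^3+\cdots,\qquad
G_n^{(2)}=\frac{1-p_n}{2p_n^2},\quad G_n^{(3)}=\frac{(1-p_n)(1-2p_n)}{6p_n^3}.
\]
With $\Delta f_n=f_{n+1}-2f_n+f_{n-1}$, we solve
\begin{equation}
\lambda\left[G_n(f_n)-\av{G_n(f_n)}\right]+D\Delta f_n=0
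\label{eq:force}
\end{equation}
among sequences $f_n=f_{-n}$ in $X$ that tend to zero, using the supremum norm in
$n$. Given a small solution, put $x_n=\lambda^{-1}D(f_{n+1}-f_n)$. Then
$z_n=G_n(f_n)-\av{G_n(f_n)}$, so $\Phi_n(z_n)=f_n$ and $x$ solves
Eq.~\eqref{eq:red}. By Lemma~\ref{lem:decay}, every small nonzero solution of
Eq.~\eqref{eq:force} thus gives a breather, with strain $G_n(f_n)$.

We first eliminate the higher harmonics. On the harmonic $\cos k\tau$, the linear
part of Eq.~\eqref{eq:force} is $\lambda/p_n+k^{-2}\Delta$. On the space of all
harmonics $k\ge k_0$, with $k_0$ large, it is invertible by a Neumann series. For
each $2\le k<k_0$, separating even and odd bonds turns it into a $2\times2$ matrix
of commuting operators. The determinant is
$k^{-4}[\mathcal D(k^2\lambda)-2-\mathsf S-\mathsf S^{-1}]$, where $\mathsf S$ is the
shift by one cell. It is invertible for $\lambda$ near $2a$, because
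Eq.~\eqref{eq:nonres} means that $|\mathcal D(2ak^2)-2|>2$.

Write $f_n=\phi_n\cos\tau+h_n$, where $h_n$ contains the harmonics $k\ge2$. Since
$H^1$ is a Banach algebra, the analytic implicit function theorem determines $h$
as an analytic function of $\phi$ on a fixed complex ball. Uniformly for $\lambda$
near $2a$,
\begin{equation}
h_n=Y_n\cos2\tau+O(\|\phi\|_\infty^3),\qquad
(4\lambda/p_n+\Delta)Y_n=-2\lambda G_n^{(2)}\phi_n^2 .
\label{eq:second}
\end{equation}
The remaining equation, for the first harmonic, is
\begin{equation}
(\lambda/p_n+\Delta)\phi_n+\lambda\left[G_n^{(2)}\phi_nY_n+\tfrac34G_n^{(3)}\phi_n^3\right]
=O(\|\phi\|_\infty^4).
\label{eq:first}
\end{equation}

Next we introduce envelopes through
\[
\phi_{2j}=(-1)^j\varepsilon A_j,\qquad\phi_{2j+1}=(-1)^j\varepsilon^2Q_j .
\]
The reflection symmetry becomes $A_{-j}=A_j$ and $Q_{-j-1}=-Q_j$. We write
$\partial A_j=(A_{j+1}-A_j)/\varepsilon$ and use the norms $\|Q\|_\infty$ and
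\[
\|A\|_\varepsilon=\|A\|_\infty+\|\partial A\|_\infty+\|\varepsilon^{-2}\Delta A\|_\infty,
\]
where $\Delta$ now acts on the index $j$. The estimates that follow are uniform on
each fixed complex ball in these norms.

Since $A_{j\pm1}=A_j+O(\varepsilon)$ and $\lambda=2a+O(\varepsilon^2)$, substitution
shows that
\[
Y_{2j}=-\frac{a(4a-b)G_0^{(2)}}{2(3a-b)}\,\varepsilon^2A_j^2,\qquad
Y_{2j+1}=\frac{ab\,G_0^{(2)}}{2(3a-b)}\,\varepsilon^2A_j^2
\]
solves the equation for $Y$ in Eq.~\eqref{eq:second} up to $O(\varepsilon^3)$. By
invertibility, it differs from the exact $Y$ by $O(\varepsilon^3)$. The bracket in
Eq.~\eqref{eq:first} is therefore $O(\varepsilon^4)$ on odd bonds. On even bonds it
equals $(-1)^j\varepsilon^3\nu A_j^3+O(\varepsilon^4)$, where
\[
\nu=\frac{1-a}{8a^3}\left[1-2a-\frac{(1-a)(4a-b)}{3a-b}\right]
=\frac{(a-1)(2a-b+1)}{8a^2(3a-b)} .
\]
The odd and even equations thus read $\beta Q=\partial A+O(\varepsilon^2)$ and
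$-A_j+\beta(Q_j-Q_{j-1})/\varepsilon+\beta\lambda\nu A_j^3=O(\varepsilon)$.
Substituting the first into the second gives the equivalent system
\begin{equation}
\beta Q-\partial A=\varepsilon^2\mathcal R_1(A,Q),\qquad
\varepsilon^{-2}\Delta A-A+\chi A^3=\varepsilon\mathcal R_2(A,Q),
\label{eq:env}
\end{equation}
with
\begin{equation}
\chi=\lim_{\lambda\to2a}\beta\lambda\nu=\frac{(a-b)(a-1)(2a-b+1)}{2ab(3a-b)} .
\label{eq:chi}
\end{equation}
The remainders $\mathcal R_1$ and $\mathcal R_2$ tend to zero as $|j|\to\infty$, and
have the symmetries of $Q$ and $A$, respectively. They are analytic and bounded on
each fixed complex ball, uniformly for small $\varepsilon$. By Cauchy's estimates
they are also uniformly Lipschitz on such balls.

The second of Eqs.~\eqref{eq:env} is a perturbed stationary NLS equation. In
Appendix~\ref{app:B} we show that, for $\chi>0$, the system has a solution with
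$A_j=\sqrt{2/\chi}\,\sech(\varepsilon j)+O(\varepsilon)$ and $Q=O(1)$. Returning to the
strain, we obtain the following statement.

\begin{theorem}\label{thm:edge}
Assume Eq.~\eqref{eq:nonres} and $\chi>0$. For every $\omega$ in the gap that is
sufficiently close to $\sqrt{2a}$, the stiffness dimer has a breather of minimal
period $2\pi/\omega$. With $\varepsilon^2=-\mathcal D(\omega^2)$, it satisfies,
uniformly in $j$ and $t$,
\begin{equation}
y_{2j}(t)=(-1)^j\frac{\varepsilon}{a}\sqrt{\frac2\chi}\,\sech(\varepsilon j)\cos\omega t
+O(\varepsilon^2),\qquad y_{2j+1}(t)=O(\varepsilon^2).
\end{equation}
\end{theorem}

In terms of the NLS coefficients of Ref.~\cite{Lee}, Eq.~\eqref{eq:chi} reads
$\chi=\nu_2^{(\pm)}/(16a^2\nu_1^{(\pm)})$, so the theorem confirms the leading-order
strain predicted there. For $p=1$ we have
\[
\chi=\frac{\delta^2(2\pm3\delta)}{2(1-\delta^2)(1\pm2\delta)},
\]
with the upper sign at the optical edge. The theorem then gives optical breathers
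for all $0<\delta<1$, and acoustic breathers for all $0<\delta<1/2$.

\section{Conclusions and Future Challenges}\label{sec:end}

In a periodic chain with monotone forces that are bounded in tension,
nonresonance alone guarantees a breather at almost every gap frequency. For the
stiffness dimer, this extends the band-edge approximations of Ref.~\cite{Lee} to
exact solutions across the gap. Close to the edges, those approximations now have
an error bound.

We have not shown that the exceptional set in Theorem~\ref{thm:main} is empty. A
simple example suggests why this may be delicate when hardening and softening
compete. The planar system $A'=\mu Q-Q^3$, $Q'=(2-\mu)A-A^3$ has an orbit homoclinic
to the origin for every $\mu\in(0,2)$ except $\mu=1$, where the separatrices end at
other equilibria. We do not know whether such exceptional values occur in the
lattice. It is natural to expect that the types $+$ and $-$ of Sec.~\ref{sec:gap}
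correspond to the acoustic and optical families, but we have not proved this, nor
that the solutions form continuous branches.

Our results also leave open the stability of the breathers and their persistence
under damping and boundary driving. Higher dimensions will require a further
idea, because there the cost of a domain wall grows with the size of the system.

\appendix

\section{Static strain and spatial localization}\label{app:A}

\emph{Proof of Lemma~\ref{lem:static}.} We drop the index $n$. By (H), $F(y)$ has
the strict sign of $y$. The function $s\mapsto\av{F(z+s)}$ is continuous and
nondecreasing. It is nonpositive at $-\|z\|_\infty$ and nonnegative at
$\|z\|_\infty$, so it has a zero between them. If $s<\tilde s$ were two zeros,
monotonicity would give $F(z+s)\equiv F(z+\tilde s)$. The function $F(z+s)$ has zero
mean, so $z+s$ vanishes at some time. At that time we would get $F(\tilde s-s)=0$,
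which is false. The zero is therefore unique. Uniqueness and the bound
$|s(z)|\le\|z\|_\infty$ imply that $s$, and hence $\Phi$, is continuous in the
supremum norm.

Averaging $F(z+s)=\kappa(z+s)+o(\|z\|_\infty)$ gives $s=o(\|z\|_\infty)$, and the
expansion of $\Phi$ follows. Since $V$ is convex and $\Phi$ has zero mean,
\[
\av{\Phi(z)h}\le W(z+h)-W(z)\le\av{\Phi(z+h)h}.
\]
Thus $W$ is $C^1$ with the stated derivative. Finally, $1+\Phi$ is nonnegative with
mean one. For $h\in X$ this gives
$|\av{\Phi h}|=|\av{(1+\Phi)h}|\le\|h\|_\infty$. The bounds on $W$ follow from
$V\ge0$ and $W(0)=0$. \hfill$\square$

\medskip
\emph{Proof of Lemma~\ref{lem:decay}.} We use exponential weights in the manner of
Combes and Thomas~\cite{CT}; see also Ref.~\cite{HLW}. Write Eq.~\eqref{eq:red} as
$(\lambda-T)x=\mathcal N$. By Lemma~\ref{lem:static},
\[
\|\mathcal N_n\|=o\left(\|x_{n-1}\|+\|x_n\|+\|x_{n+1}\|\right)
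\]
as the sum on the right tends to zero, uniformly in $n$. Let $w_n>0$ be a
square-summable weight with $|\log(w_{n+1}/w_n)|\le\sigma\le1$. Then $|wx|<\infty$ by
Eq.~\eqref{eq:R}. Since $T$ is bounded and couples only nearest neighbors,
$\|wTw^{-1}-T\|=O(\sigma)$. We fix $\sigma$ so small that this norm is at most
$\alpha/2$ for all such weights. Then $|w\mathcal N|\ge\frac\alpha2|wx|$.

Let $J$ be the set of sites within distance one of a site where $\|x_n\|>r$. If $r$
is small enough, independently of $w$, $x$ and $\lambda$, the part of $w\mathcal N$
outside $J$ has norm at most $\frac\alpha4|wx|$. Hence
\begin{equation}
\tfrac\alpha4|wx|\le|\mathbf 1_J\,w\mathcal N| .
\label{eq:CT}
\end{equation}
If $J$ is empty, the choice $w_n=e^{-\sigma|n|}$ gives $x=0$. If $\|x_n\|\to0$, then
$J$ is finite, and we take $w_n=\exp(\sigma\min\{|n|,2M-|n|\})$. The right side of
Eq.~\eqref{eq:CT} is independent of $M$ once $M$ is large. Letting $M\to\infty$
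gives $\sum e^{2\sigma|n|}\|x_n\|^2<\infty$. \hfill$\square$

\section{Solution of the envelope equations}\label{app:B}

Let $\chi>0$. The sequence $A^0_j=\sqrt{2/\chi}\,\sech(\varepsilon j)$ satisfies
$\varepsilon^{-2}\Delta A^0-A^0+\chi(A^0)^3=e$, with $\|e\|_\infty=O(\varepsilon^2)$. The
linearization at $A^0$ is
\[
\mathcal M_\varepsilon=\varepsilon^{-2}\Delta-1+6\sech^2(\varepsilon j).
\]
We claim that, on real even sequences tending to zero and for small $\varepsilon$,
\begin{equation}
\|A\|_\varepsilon\le C\|\mathcal M_\varepsilon A\|_\infty ,
\label{eq:inv}
\end{equation}
with $C$ independent of $\varepsilon$. Averaging $\partial A$ over
$\lceil1/\varepsilon\rceil$ consecutive sites gives
$\|\partial A\|_\infty\le2\|A\|_\infty+\|\varepsilon^{-2}\Delta A\|_\infty$. Hence
$\|A\|_\varepsilon\le C(\|A\|_\infty+\|\mathcal M_\varepsilon A\|_\infty)$. If the claim
failed, there would thus be sequences with $\varepsilon\to0$, $\|A\|_\infty=1$ and
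$\|\mathcal M_\varepsilon A\|_\infty\to0$.

After a change of sign, $A_j=1$ at some site $j$. There $\Delta A_j\le0$, so
$6\sech^2(\varepsilon j)\ge1-o(1)$, and $\varepsilon j$ stays bounded. The piecewise
linear interpolants of $A$ in the variable $\xi=\varepsilon j$ are uniformly
Lipschitz. A subsequence converges locally uniformly to a nonzero, even, bounded
Lipschitz function $U$. It solves $U''-U+6\sech^2(\xi)\,U=0$ in the sense of
distributions, and hence classically. The derivative of $\sech\xi$ is an odd
solution of the same equation. Its Wronskian with $U$ is constant and tends to zero
at infinity. So $U$ is a multiple of an odd function, which is a contradiction.

This proves Eq.~\eqref{eq:inv}. The operator $\mathcal M_\varepsilon$ is a compact
perturbation of the invertible operator $\varepsilon^{-2}\Delta-1$. Being injective,
it is invertible. In the unknowns $\tilde A=A-A^0$ and $\tilde Q=\beta Q-\partial A$,
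Eqs.~\eqref{eq:env} become
\[
\tilde Q=\varepsilon^2\mathcal R_1,\qquad
\tilde A=\mathcal M_\varepsilon^{-1}\left[\varepsilon\mathcal R_2-e-3\chi A^0\tilde A^2-\chi\tilde A^3\right].
\]
For a sufficiently large fixed $C_1$ and all small $\varepsilon$, the right sides map
the real ball $\|\tilde A\|_\varepsilon+\|\tilde Q\|_\infty\le C_1\varepsilon$ into
itself, with Lipschitz constant $O(\varepsilon)$. The fixed point is the solution
used in Theorem~\ref{thm:edge}.

\begin{thebibliography}{99}
\bibitem{FG} S.~Flach and A.~V. Gorbach, Phys. Rep. {\bf 467}, 1 (2008).
\bibitem{Boechler} N.~Boechler, G.~Theocharis, S.~Job, P.~G. Kevrekidis, M.~A. Porter
and C.~Daraio, Phys. Rev. Lett. {\bf 104}, 244302 (2010).
\bibitem{Theocharis} G.~Theocharis, N.~Boechler, P.~G. Kevrekidis, S.~Job, M.~A. Porter
and C.~Daraio, Phys. Rev. E {\bf 82}, 056604 (2010).
\bibitem{multigap} C.~Hoogeboom and P.~G. Kevrekidis, \emph{Breathers in periodic
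granular chains with multiple band gaps}, arXiv:1105.6354.
\bibitem{Lee} M.~M. Lee, E.~G. Charalampidis, S.~Xing, C.~Chong and P.~G. Kevrekidis,
\emph{Breathers in lattices with alternating strain-hardening and strain-softening
interactions}, arXiv:2210.11690.
\bibitem{MA} R.~S. MacKay and S.~Aubry, Nonlinearity {\bf 7}, 1623 (1994).
\bibitem{LSM} R.~Livi, M.~Spicci and R.~S. MacKay, Nonlinearity {\bf 10}, 1421 (1997).
\bibitem{HLW} A.~Hofstrand, H.~Li and M.~I. Weinstein, \emph{Discrete breathers of
nonlinear dimer lattices: bridging the anti-continuous and continuous limits},
arXiv:2210.04387.
\bibitem{Hofstrand} A.~Hofstrand, \emph{Discrete breathers in a honeycomb lattice near
a semi-Dirac point}, arXiv:2602.07655.
\bibitem{James} G.~James, J. Nonlinear Sci. {\bf 13}, 27 (2003).
\bibitem{JN} G.~James and P.~Noble, Physica D {\bf 196}, 124 (2004).
\bibitem{AK} G.~Arioli and H.~Koch, \emph{Some breathers and multi-breathers for
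FPU-type chains}, arXiv:1809.04311.
\bibitem{AKK} S.~Aubry, G.~Kopidakis and V.~Kadelburg, Discrete Contin. Dyn. Syst. B
{\bf 1}, 271 (2001).
\bibitem{AGT} G.~Arioli, F.~Gazzola and S.~Terracini, Math. Z. {\bf 223}, 627 (1996).
\bibitem{PankovBook} A.~Pankov, \emph{Travelling Waves and Periodic Oscillations in
Fermi-Pasta-Ulam Lattices} (Imperial College Press, London, 2005).
\bibitem{Pankov} A.~Pankov, Nonlinearity {\bf 19}, 27 (2006).
\bibitem{BN} H.~Brezis and L.~Nirenberg, Comm. Pure Appl. Math. {\bf 44}, 939 (1991).
\bibitem{Perera} K.~Perera, Abstr. Appl. Anal. {\bf 3}, 437 (1998), and the work of
S.~J. Li and J.~Q. Liu cited there.
\bibitem{Struwe} M.~Struwe, Acta Math. {\bf 160}, 19 (1988).
\bibitem{Jeanjean} L.~Jeanjean, Proc. Roy. Soc. Edinburgh A {\bf 129}, 787 (1999).
\bibitem{Aubry} S.~Aubry, Ann. Inst. H. Poincar\'e A {\bf 68}, 381 (1998).
\bibitem{Usher} M.~Usher, Israel J. Math. {\bf 184}, 1 (2011).
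\bibitem{Willem} M.~Willem, \emph{Minimax Theorems} (Birkh\"auser, Boston, 1996).
\bibitem{JKC} G.~James, P.~G. Kevrekidis and J.~Cuevas, Physica D {\bf 251}, 39 (2013).
\bibitem{FP} G.~Friesecke and R.~L. Pego, Nonlinearity {\bf 12}, 1601 (1999).
\bibitem{CT} J.~M. Combes and L.~Thomas, Comm. Math. Phys. {\bf 34}, 251 (1973).
\end{thebibliography}

\end{document}
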